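\documentclass[a4paper]{article}
\usepackage[left=2.3cm,right=2.3cm,top=2.9cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec,hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumptions}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\HS}{\mathrm{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
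\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the central limit theorem\\ for Berezin--Toeplitz determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the determinantal process in the plane given by a spectral projection of a Berezin--Toeplitz operator. Deleporte and Lambert obtained Szeg\H{o}-type asymptotics for the Laplace transform of its smooth linear statistics. We give a short, self-contained proof under the same assumptions, with an error $O(N^{-1/2})$. The test function is written as $u+\bar u$, where $u$ acts as an approximate lowering operator at the Fermi level. The variance then comes from one derivative of a log-determinant and Stokes' formula. The proof does not separate the bulk from the edge, and it uses neither WKB approximations nor the strong Szeg\H{o} theorem.
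\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{General setting.}
Equip $\C$ with the measure $\dd\gamma(z)=\pi^{-1}\dd^2z$. Let $\Pi$ be an orthogonal projection of finite rank on $L^2(\C,\gamma)$, and let $\psi_1,\dots,\psi_\cN$ be an orthonormal basis of its range. The \emph{determinantal process} associated with $\Pi$ is the random configuration $(x_1,\dots,x_\cN)$ with density $\frac1{\cN!}|\det[\psi_i(x_j)]|^2$. For a real function $f$, put $\X(f)=\sum_j f(x_j)$. Expanding the determinants gives
\[
\E\,\X(f)=\int f(z)\,\Pi(z,z)\,\dd\gamma(z),\qquad
\E\, e^{\X(f)}=\det G_f,\qquad G_f:=\Big[\int\overline{\psi_i}\,e^f\psi_j\,\dd\gamma\Big]_{i,j\le\cN},
\]
whenever the integrals converge. We identify $G_f$ with the operator $\Pi e^f\Pi$ on the range of $\Pi$, and we study
\[
\Upsilon(f):=\log\E\, e^{\X(f)-\E\X(f)}=\log\det G_f-\tr(\Pi f\Pi).
\]

\subsection{Berezin--Toeplitz ensembles.}
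For $N\ge1$, the Fock--Bargmann space $\cB$ consists of the functions $g(z)e^{-N|z|^2/2}$ in $L^2(\C,\gamma)$ with $g$ entire. The orthogonal projection $P$ onto $\cB$ has the kernel
\[
P(z,x)=Ne^{N(z\bar x-|z|^2/2-|x|^2/2)},\qquad |P(z,x)|=Ne^{-N|z-x|^2/2}.
\]
We work with the potentials of \cite{DL}.

\begin{assumption}\label{ass}
The function $V:\C\to\R$ is continuous, and $\mu\in\R$, $\delta>0$ are such that:
\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item[a)] the set $\{V\le\mu+\delta\}$ is compact, and the restriction of $\log(V-\mu)$ to $\{V\ge\mu+\delta\}$ is Lipschitz;
\item[b)] $V$ is smooth on $U:=\{V<\mu+\delta\}$;
\item[c)] the level set $\Gamma:=\{V=\mu\}$ is non-empty and connected, and contains no critical point of $V$.
\end{itemize}
\end{assumption}

Let $H=PVP$ be the self-adjoint operator on $\cB$ defined by the closed semibounded form $\phi\mapsto\int V|\phi|^2\dd\gamma$. If $\phi\in\cB$ and $V\phi\in L^2$, then $\phi\in\Dom H$ and $H\phi=PV\phi$. From now on
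\[
\Pi:=\1\{H\le\mu\},
\]
extended by zero on $\cB^\perp$. Its rank is finite by Lemma~\ref{lem:decay}. The choice $V=|z|^2$ gives the Ginibre ensemble.

The \emph{droplet} $\cD=\{V<\mu\}$ has boundary $\Gamma$. This curve is a periodic orbit of the Hamiltonian vector field $\nabla^\perp V=(-\partial_2V,\partial_1V)$, with minimal period $\tau$. Fix $z_0\in\Gamma$, and let $z_\theta$ be its position at time $\tau\theta/2\pi$. Then $\theta\in\R/2\pi\Z\mapsto z_\theta$ is a positively oriented parametrisation of $\partial\cD$. For a function $a$ defined on $\Gamma$, we set
\[
\widehat a_k:=\int_0^{2\pi}a(z_\theta)e^{-ik\theta}\,\frac{\dd\theta}{2\pi},\qquad k\in\Z .
\]

\subsection{Fluctuation results.}
The following is the main result of Deleporte and Lambert \cite[Theorem 1.2]{DL}, with a rate of convergence added.

\begin{theorem}\label{thm}
Suppose that Assumptions~\ref{ass} hold. Let $f:\C\to\R$ be measurable and smooth near $\overline\cD$, with $|f(z)|\le C(1+|z|)$. Then, as $N\to\infty$,
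\begin{equation}\label{main}
\E\, e^{\X(f)}=\exp\Big(\E\,\X(f)+\tfrac12\Sigma(f)+O(N^{-1/2})\Big),\qquad
\Sigma(f):=\sum_{k\ge1}k|\widehat f_k|^2+\frac14\int_\cD|\nabla f|^2\,\dd\gamma .
\end{equation}
Consequently, $\X(f)-\E\,\X(f)$ converges in law to a centred real Gaussian variable of variance $\Sigma(f)$.
\end{theorem}

\begin{remark}
The statement in \cite{DL} has $\frac12$ in place of $\frac14$ in the bulk term. This is a slip of normalisation, and $\frac14$ is the constant found in \cite{RV} for the Ginibre ensemble. To check it, take $V=|z|^2$, $\mu=1$, $N$ an integer and $f=\re z$. Then $\X(f)$ is the real part of the trace of an $N\times N$ matrix with independent complex Gaussian entries of variance $1/N$. Its variance is exactly $\frac12$, and \eqref{main} gives $\frac14+\frac14$.
\end{remark}

\subsection{Related central limit theorems.}
The Ginibre case of the central limit theorem is due to Rider and Vir\'ag \cite{RV}. It was extended to random normal matrices by Ameur, Hedenmalm and Makarov \cite{AHM}, and in the bulk to complex manifolds by Berman \cite{Ber}. The role of the Hamiltonian flow at the edge of an anisotropic droplet was studied in the physics literature \cite{OLMSE,MOLES}. More recently, Ioos \cite{Ioos} obtained bulk and boundary fluctuations on K\"ahler manifolds with a circle action, and Kordyukov \cite{Kor} treated spectral projections of magnetic Schr\"odinger operators when the droplet has no boundary.

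For a general potential, the only earlier proof of Theorem~\ref{thm} that we know is the one in \cite{DL}. It first decouples the bulk from the edge, and then proves a limit theorem for each. At the edge, it passes to pseudodifferential operators and uses WKB asymptotics of matrix elements from \cite{DL1}. A replacement principle then reduces the problem to the classical strong Szeg\H{o} theorem, and a two-term functional calculus supplies the remaining term. None of these steps is needed here.

\subsection{Proof strategy and techniques.}
After a cutoff and the subtraction of a constant, we write $f=u+\bar u$, where $u$ has only negative Fourier modes on $\Gamma$. The derivative of $t\mapsto\Upsilon(tf)$ is then
\[
2\re\tr\big(G_{tf}^{-1}\,\Pi e^{tf}(1-\Pi)u\Pi\big),\qquad\text{and}\qquad 1-\Pi=(P-\Pi)+(1-P).
\]
The two parts of $1-\Pi$ are treated as follows.
\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
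\item The part $P-\Pi$ is negligible (Section~\ref{sec:edge}). Indeed, a negative Fourier mode lowers the energy by an amount of order $N^{-1}$, with an error of order $N^{-2}$. It can therefore hardly move an occupied state above $\mu$. This requires no information on the eigenfunctions or on the spacing of the eigenvalues.
\item The part $1-P$ is given by the product formula for Berezin--Toeplitz operators. By the Weyl law, it contributes $2t\re\int_\cD\partial f\,\db u\,\dd\gamma$, and this equals $t\Sigma(f)$ by Stokes' formula (Section~\ref{sec:proof}).
\end{itemize}

Several ideas are borrowed. Computing the mean of a linear statistic under the tilted law is Johansson's method \cite{Joh}, and $\Upsilon(tf)$ is also differentiated in \cite{Ber} and \cite[Section 4]{DL}. Our identity \eqref{ward} plays the role of the Ward identity of \cite{AHM}. There the test function is split in a similar way, using functions holomorphic outside the droplet where we use modes of the flow. The splitting into triangular parts underlies the operator proofs of Szeg\H{o}-type theorems \cite{Wid,BD}, and modes of a periodic flow are used for this purpose in \cite{GO}. The estimates of Section~\ref{sec:basic} are of a known kind: see \cite{Del,DL} for the decay and the Weyl law, and \cite{Cob,CP} for the product formula. We prove all of them here. Our contribution is Proposition~\ref{prop:tri} and its use in \eqref{ward}.

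\subsection{Notations.}
We write $\partial,\db$ for the Wirtinger derivatives, $T_a:=PaP$, and $Q:=P-\Pi$. Scalar products are linear in the second variable. The $L^2$ norm and the operator norm are denoted by $\|\cdot\|$, the Hilbert--Schmidt norm by $\|\cdot\|_\HS$, and the trace norm by $\|\cdot\|_{\tr}$. An \emph{occupied state} is a pair $(\lambda,\psi)$ with $H\psi=\lambda\psi$, $\lambda\le\mu$ and $\|\psi\|=1$. All estimates are for large $N$, and their constants depend neither on $N$ nor on the occupied state.

The coherent states $\phi_z:=N^{-1/2}P(\cdot,z)$ are unit vectors, and $\phi(z)=\sqrt N\langle\phi_z,\phi\rangle$ for $\phi\in\cB$. By Bessel's inequality, every orthonormal family $(\psi_j)$ in $\cB$ satisfies
\begin{equation}\label{bessel}
\textstyle\sum_j|\psi_j(z)|^2\le N,\qquad z\in\C .
\end{equation}

\section{Basic estimates}\label{sec:basic}

\subsection{Decay of the correlation kernel and Weyl law.}
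Write $V-\mu=M+b$ with $M:=\max(V-\mu,\delta)$. By Assumption a), $b$ is continuous with compact support, and $\log M$ is $\kappa$-Lipschitz on $\C$ for some $\kappa>0$. In particular $|V(z)|\le Ce^{\kappa|z|}$. Moreover, for each $\eta\in(0,\delta)$,
\begin{equation}\label{modulus}
|V(z)-V(x)|\le (V(z)-\mu)\,\omega(|z-x|)\qquad\text{if } V(z)\ge\mu+\eta,\ x\in\C,
\end{equation}
where $\omega(r):=\eta^{-1}\big(\delta(e^{\kappa r}-1)+\sup_{|y-y'|\le r}|b(y)-b(y')|\big)$. Note that $\omega(r)\le Ce^{\kappa r}$, and that $\omega(r)\to0$ as $r\to0$.

\begin{lemma}\label{lem:decay}
The rank of $\Pi$ is $O(N)$. For every neighbourhood $\Omega$ of $\overline\cD$ and every $\alpha\ge0$, there is $c>0$ such that
\[
\int_{\C\setminus\Omega}e^{\alpha|z|}\,\Pi(z,z)\,\dd\gamma(z)=O(e^{-c\sqrt N}).
\]
\end{lemma}

\begin{proof}
If $\psi_1,\dots,\psi_n$ are orthonormal in the range of $\Pi$, then by \eqref{bessel},
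\[
0\ge\sum_j\int(V-\mu)|\psi_j|^2\,\dd\gamma\ge n\delta-N\int|b|\,\dd\gamma .
\]
This bounds the rank. Next, choose $\eta\in(0,\delta)$ so that $K:=\{V\le\mu+\eta\}$ lies in the interior of $\Omega$. Let $(\lambda,\psi)$ be an occupied state. Pairing the equation $(H-\lambda)\psi=0$ with $\phi_z$ gives
\[
(V(z)-\lambda)\psi(z)=\int P(z,x)\big(V(z)-V(x)\big)\psi(x)\,\dd\gamma(x).
\]
For $R>0$, let $\rho:=\min(\dist(\cdot,K),R)$ and $S:=\sup e^{\sqrt N\rho}|\psi|$, which is finite by \eqref{bessel}. For $z\notin K$, we use \eqref{modulus}, the fact that $\rho$ is $1$-Lipschitz, and the substitution $x=z+\zeta/\sqrt N$. This yields
\[
e^{\sqrt N\rho(z)}|\psi(z)|\le S\int e^{|\zeta|-|\zeta|^2/2}\,\omega\big(|\zeta|/\sqrt N\big)\,\dd\gamma(\zeta)\le\frac S2
\]
for $N$ large, independently of $R$, by dominated convergence. For $z\in K$, the left side is at most $\sqrt N$. Hence $S\le\sqrt N$. Letting $R\to\infty$ and summing over an eigenbasis, we get $\Pi(z,z)\le CN^2e^{-2\sqrt N\dist(z,K)}$. The claim follows, since $\dist(z,K)\ge c(1+|z|)$ outside $\Omega$.
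\end{proof}

\begin{lemma}[Weyl law]\label{lem:weyl}
For every bounded measurable $g$, one has $N^{-1}\tr(\Pi g\Pi)=\int_\cD g\,\dd\gamma+O(N^{-1/2})$.
\end{lemma}

\begin{proof}
Let $z\in\Omega:=\{V\le\mu+\delta/2\}$. Since $V$ is smooth near this compact set, $|V(x)-V(z)|\le C|x-z|e^{\kappa|x-z|}$ for all $x\in\C$. Therefore
\[
\|(H-V(z))\phi_z\|^2\le\|(V-V(z))\phi_z\|^2\le C/N .
\]
Now $N^{-1}\Pi(z,z)=\|\Pi\phi_z\|^2=1-\|Q\phi_z\|^2$. By Chebyshev's inequality for the spectral measure of $\phi_z$,
\[
\big|N^{-1}\Pi(z,z)-\1_\cD(z)\big|\le\min\Big(1,\frac{C}{N(V(z)-\mu)^2}\Big).
\]
As $\nabla V\neq0$ on $\Gamma$, the integral of the right side over $\Omega$ is $O(N^{-1/2})$. Lemma~\ref{lem:decay} controls the complement of $\Omega$.
\end{proof}

\subsection{Products of Berezin--Toeplitz operators.}
We use the annihilation operator of the Landau levels, $A:=\db+Nz/2$, on its maximal domain in $L^2(\C,\gamma)$. It satisfies $\ker A=\cB$ and the canonical commutation relation $AA^*=A^*A+N$.

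\begin{lemma}\label{lem:product}
For smooth $a,b$ with finite $C^2$ norms, one has in operator norm
\[
T_{ab}-T_aT_b=Pa(1-P)bP=N^{-1}T_{\partial a\,\db b}+O\big(N^{-2}\|a\|_{C^2}\|b\|_{C^2}\big).
\]
\end{lemma}

\begin{proof}
The identities
\[
1-P=A^*(AA^*)^{-1}A,\qquad (AA^*)^{-1}=N^{-1}-N^{-1}A^*(AA^*+N)^{-1}A
\]
hold as forms on $\Dom A$, as one checks on each Landau level $\ker(A^*A-nN)$, $n\ge0$. For $\phi\in\cB$, we have $A(b\phi)=(\db b)\phi$. Applying this twice on each side gives
\[
Pa(1-P)bP=P(\partial a)(AA^*)^{-1}(\db b)P
=N^{-1}T_{\partial a\,\db b}-N^{-1}P(\partial^2a)(AA^*+N)^{-1}(\db^2b)P .
\]
It remains to note that $\|(AA^*+N)^{-1}\|\le N^{-1}$.
\end{proof}

The next lemma applies this formula to $V$, which is smooth only on $U$. It involves the operator
\begin{equation}\label{L}
La:=\partial a\,\db V-\partial V\,\db a=-\tfrac i2\,\nabla^\perp V\cdot\nabla a,
\qquad\text{for which}\qquad
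La(z_\theta)=-\frac{i\pi}{\tau}\,\frac{\dd}{\dd\theta}a(z_\theta).
\end{equation}

\begin{lemma}\label{lem:comm}
Fix a compact set $K\subset U$. If $a$ is smooth and supported in $K$, and $(\lambda,\psi)$ is an occupied state, then $T_a\psi\in\Dom H$ and, in $L^2$,
\begin{align}
T_{aV}\psi&=\lambda T_a\psi+O(N^{-1}\|a\|_{C^2}),\label{mult}\\
(H-\lambda)T_a\psi&=N^{-1}T_{La}\psi+O(N^{-2}\|a\|_{C^2}).\label{comm}
\end{align}
\end{lemma}

\begin{proof}
Choose a real $W\in C_c^\infty(U)$ equal to $V$ near $K$. The kernel of $(V-W)Pa$ is bounded by $C\|a\|_\infty Ne^{\kappa|z|-N|z-x|^2/2}$. It vanishes unless $x\in K$ and $|z-x|\ge c$, for a fixed $c>0$. Its Hilbert--Schmidt norm is thus $O(N^{-2}\|a\|_\infty)$. Hence $T_a$ maps $\cB$ into $\Dom H$, and $\|(H-T_W)T_a\|=O(N^{-2}\|a\|_\infty)$. Using this bound, and the adjoint of the same bound for $\bar a$, we obtain
\[
HT_a\psi=T_WT_a\psi+O(N^{-2}\|a\|_\infty),\qquad
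\lambda T_a\psi=T_aH\psi=T_aT_W\psi+O(N^{-2}\|a\|_\infty).
\]
Both claims now follow from Lemma~\ref{lem:product}.
\end{proof}

\section{Lowering operators at the edge}\label{sec:edge}

We now show that a symbol with only negative modes on $\Gamma$ almost preserves the range of $\Pi$ inside $\cB$. Besides Lemma~\ref{lem:comm}, the proof uses only that $H\ge\mu$ on the range of $Q$, in the form
\begin{equation}\label{gap}
(\mu-s)\|Q\phi\|\le\|Q(H-s)\phi\|,\qquad s\le\mu,\quad\phi\in\Dom H .
\end{equation}

\begin{proposition}\label{prop:tri}
Let $u\in C_c^\infty(U)$ satisfy $\widehat u_k=0$ for all $k\ge0$. Then $\|Qu\Pi\|_\HS=O(N^{-1/2})$.
\end{proposition}

\begin{proof}
Since $\Pi$ has rank $O(N)$, it suffices to show that $\|QT_u\psi\|=O(N^{-1})$ for every occupied state $(\lambda,\psi)$. Choose $w\in C_c^\infty(U)$ with $|w|\le1$ and $w(z_\theta)=e^{-i\theta}$. All the symbols below are supported in the union of the supports of $u$ and $w$.

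\smallskip\noindent\underline{Symbols vanishing on the edge.}
Let $a$ be smooth with $a=0$ on $\Gamma$. Since $\nabla V\neq0$ on $\Gamma$, we can write $a=(V-\mu)g$, with $g$ smooth and $\|g\|_{C^2}\le C\|a\|_{C^3}$. By \eqref{mult},
\[
T_a\psi=(\lambda-\mu)T_g\psi+O(N^{-1}\|g\|_{C^2}).
\]
By \eqref{gap} with $s=\lambda$, and by \eqref{comm},
\[
(\mu-\lambda)\|QT_g\psi\|\le\|(H-\lambda)T_g\psi\|\le CN^{-1}\|g\|_{C^2}.
\]
Together, these give
\begin{equation}\label{vanish}
\|QT_a\psi\|\le CN^{-1}\|a\|_{C^3}.
\end{equation}

\noindent\underline{A single negative mode.}
Let $k\ge1$ and $\nu:=\pi/\tau$. By \eqref{L}, the symbol $r_k:=L(w^k)+k\nu w^k$ vanishes on $\Gamma$. Since $|w|\le1$, we have $\|w^k\|_{C^m}\le C_mk^m$, and so $\|r_k\|_{C^3}\le Ck^4$. By \eqref{comm},
\[
\Big(H-\lambda+\frac{k\nu}N\Big)T_{w^k}\psi=N^{-1}T_{r_k}\psi+O(k^2N^{-2}).
\]
We apply \eqref{gap} with $s=\lambda-k\nu/N$, so that $\mu-s\ge k\nu/N$, and then \eqref{vanish} with $a=r_k$. This gives
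\begin{equation}\label{mode}
\frac{k\nu}{N}\,\|QT_{w^k}\psi\|\le N^{-1}\|QT_{r_k}\psi\|+Ck^2N^{-2}\le Ck^4N^{-2},
\end{equation}
with $C$ independent of $k$.

\smallskip\noindent\underline{Summation.}
The coefficients $\widehat u_{-k}$ decay faster than any power of $k$. Hence $a:=u-\sum_{k\ge1}\widehat u_{-k}w^k$ is smooth, and it vanishes on $\Gamma$. By \eqref{vanish} and \eqref{mode},
\[
\|QT_u\psi\|\le CN^{-1}\Big(\|a\|_{C^3}+\sum_{k\ge1}k^3|\widehat u_{-k}|\Big).\qedhere
\]
\end{proof}

\section{Conclusion: Proof of Theorem~\ref{thm}}\label{sec:proof}

\subsection{Reduction and splitting.}
Adding a constant to $f$ changes neither $\Upsilon(f)$ nor $\Sigma(f)$, so we assume that $\widehat f_0=0$. Choose a real $f_0\in C_c^\infty(U)$ equal to $f$ near $\overline\cD$. By Lemma~\ref{lem:decay},
\[
\|G_f-G_{f_0}\|_{\tr}+|\E\,\X(f-f_0)|\le\int\big(|e^f-e^{f_0}|+|f-f_0|\big)\Pi(z,z)\,\dd\gamma=O(e^{-c\sqrt N}).
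\]
As $\|G_{f_0}^{-1}\|\le e^{\|f_0\|_\infty}$, it follows that $\Upsilon(f)=\Upsilon(f_0)+O(e^{-c\sqrt N})$. We may therefore assume that $f\in C_c^\infty(U)$.

Choose $v\in C_c^\infty(U)$ with $v(z_\theta)=\sum_{k\ge1}\widehat f_{-k}e^{-ik\theta}$, and set $u:=\frac12(f+v-\bar v)$. Then
\[
f=u+\bar u\quad\text{on }\C,\qquad u=v\quad\text{on }\Gamma,
\]
and Proposition~\ref{prop:tri} applies to $u$. For a smooth $h$ with finite $C^2$ norm, write
\[
\Pi h(1-\Pi)u\Pi=\Pi h(1-P)u\Pi+[\Pi,h]\,Qu\Pi .
\]
We apply Lemma~\ref{lem:product} to the first term, recalling that $\Pi$ has rank $O(N)$, and Proposition~\ref{prop:tri} to the second. This gives our main estimate:
\begin{equation}\label{key}
\big\|\Pi h(1-\Pi)u\Pi-N^{-1}\Pi\,\partial h\,\db u\,\Pi\big\|_{\tr}
\le CN^{-1}\|h\|_{C^2}+CN^{-1/2}\|[\Pi,h]\|_\HS .
\end{equation}

\subsection{Variance bound.}
The linear form $g\mapsto\tr(\Pi f(1-\Pi)g\Pi)=\tr(\Pi fg\Pi)-\tr(\Pi f\Pi g\Pi)$ is real on real functions. Hence, by \eqref{key} with $h=f$,
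\[
\|[\Pi,f]\|_\HS^2=2\tr\big(\Pi f(1-\Pi)f\Pi\big)=4\re\tr\big(\Pi f(1-\Pi)u\Pi\big)\le C+CN^{-1/2}\|[\Pi,f]\|_\HS .
\]
Thus $\|[\Pi,f]\|_\HS=O(1)$. The kernel of $[\Pi,h]$ is $(h(x)-h(z))\Pi(z,x)$, so we also have
\begin{equation}\label{var}
\|[\Pi,e^{tf}]\|_\HS\le e^{\|f\|_\infty}\|[\Pi,f]\|_\HS=O(1),\qquad t\in[0,1].
\end{equation}

\subsection{Ward identity.}
Let $t\in[0,1]$, $h:=e^{tf}$ and $G:=G_{tf}$, so that $\|G^{-1}\|\le e^{\|f\|_\infty}$. The estimates below are uniform in $t$. For bounded $g$, define
\[
m_t(g):=\tr(G^{-1}\Pi hg\Pi)-\tr(\Pi g\Pi)=\tr\big(G^{-1}\Pi h(1-\Pi)g\Pi\big).
\]
This is the change in the mean of $\X(g)$ when the law is tilted by $e^{t\X(f)}$. By the first expression, $m_t$ is real on real functions, and
\begin{equation}\label{der}
\frac{\dd}{\dd t}\Upsilon(tf)=m_t(f)=2\re m_t(u).
\end{equation}
By the second expression and \eqref{var},
\[
|m_t(g)|\le\|G^{-1}\|\,\|[\Pi,h]\|_\HS\,\|g\Pi\|_\HS\le C\sqrt N\|g\|_\infty .
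\]
Now take $g:=\partial f\,\db u$, so that $\partial h\,\db u=thg$. Using \eqref{key} and \eqref{var}, then the last bound and Lemma~\ref{lem:weyl}, we find
\begin{equation}\label{ward}
m_t(u)=\frac tN\big(\tr(\Pi g\Pi)+m_t(g)\big)+O(N^{-1/2})=t\int_\cD\partial f\,\db u\,\dd\gamma+O(N^{-1/2}).
\end{equation}

\subsection{The limiting variance.}
Since $\partial f=\partial u+\overline{\db u}$, we have the pointwise identity
\[
2\re(\partial f\,\db u)=|\partial f|^2+|\db u|^2-|\partial u|^2 .
\]
Here $|\partial f|^2=\frac14|\nabla f|^2$, and by Stokes' formula,
\[
\int_\cD\big(|\db u|^2-|\partial u|^2\big)\dd\gamma=-\frac1{2\pi i}\oint_\Gamma\bar u\,\dd u=-\sum_{k\in\Z}k|\widehat u_k|^2=\sum_{k\ge1}k|\widehat f_k|^2 .
\]
Therefore \eqref{der} and \eqref{ward} give $\frac{\dd}{\dd t}\Upsilon(tf)=t\Sigma(f)+O(N^{-1/2})$. Since $\Upsilon(0)=0$, integrating over $[0,1]$ proves \eqref{main}. Finally, \eqref{main} applies to $sf$ for every $s\in\R$, and convergence of the Laplace transforms implies convergence in law. \qed

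\begin{remark}
The connectedness of $\Gamma$ served only to remove the zero mode of $f$. Suppose that $\Gamma$ has several components, without critical points, and that $f$ has the same average along the flow on each of them. Then \eqref{main} still holds, with the boundary term summed over the components. In Proposition~\ref{prop:tri}, one takes a function $w$ for each component, vanishing on the others. Stokes' formula applies as before, because $\nabla^\perp V$ orients every component of $\partial\cD$ positively.
\end{remark}

\end{document}
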